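\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\head}{\operatorname{head}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}.}

\title{The Hole Structure of Moving Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Sensors move through a fenced region of the plane. Each watches a disc, and none knows its location. We want to decide whether an intruder can stay unseen. Adams and Carlsson showed that the overlaps of the discs, recorded in the \v{C}ech complex, do not determine the answer. They solved the problem for connected networks using the alpha complex, which requires distance measurements, together with the cyclic order of the neighbors around each sensor. They asked whether the \v{C}ech complex and the cyclic orders are already enough. We prove that they are. From these data we compute, in polynomial time, the Reeb graph that records how the uncovered holes appear, split, merge, and vanish. The discs may have different and changing radii, and sensors may lose and regain contact with the network. For equal discs we also study sensors that report only pairwise overlaps and cyclic orders. In that case we decide the problem up to a factor $2/\sqrt3$ in the sensing radius, and this factor is optimal.
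\end{abstract}

\section{Introduction}

Small mobile sensors are often deployed without any means of positioning. There may be too few of them to cover their region at any one moment, and yet their motion may be certain to catch every intruder. The \emph{evasion problem} asks us to decide whether this is so, using only what the sensors can observe about their neighbors.

De Silva and Ghrist~\cite{dsg} gave a homological condition, computable from connectivity data, that rules out an unseen intruder. Adams and Carlsson~\cite{ac} showed that no such condition can be exact. Two networks can have the same \v{C}ech complex at all times, while only one of them lets an intruder escape. For planar networks that stay connected, they also proved that two other kinds of data do suffice: the alpha complex, and the cyclic order of the neighbors around each sensor. The alpha complex depends on the distances between sensors, whereas the \v{C}ech complex records only which discs overlap. They left the following question open~\cite{ac}:
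\begin{quote}
In a planar network that stays connected, do the time-varying \v{C}ech complex and the time-varying cyclic orders determine whether an evasion path exists?
\end{quote}

The difficulty is that edges of the \v{C}ech complex can cross. The alpha complex is a plane complex, so its faces can be traced from the cyclic orders. For the \v{C}ech complex the data do not even tell us which edges cross. Take unit discs centered at $a=(0,0.1)$, $b=(-0.9,0)$, $c=(0.9,0)$, and $a'=(0,-1.85)$. The complex is the triangle $abc$ with the extra edge $aa'$, which crosses $bc$. If we exchange $b$ and $c$ and move $a'$ to $(0,2.05)$, the crossing disappears, but the complex and all cyclic orders stay the same.

Our plan comes from the trajectory grouping structure of Buchin, Buchin, van Kreveld, Speckmann, and Staals~\cite{bbkss}. They trace moving discs through space-time, and summarize the resulting solid by the Reeb graph of its horizontal slices. They never construct the solid: the sequence of contacts between the discs is all they need. Questions about who travels with whom then become questions about directed paths in this graph. We carry out the same plan for the complement of the solid. A component of the solid can be named by the discs in it, but a hole contains no discs. Most of our work goes into giving each hole a name that can be computed from contacts and cyclic orders.

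Several other lines of work are related to ours. The algorithm of~\cite{ac} follows the holes through time as faces of the alpha complex, and Adams et al.~\cite{agmow} implemented it. Ghrist and Krishnan~\cite{gk} give an exact criterion in terms of positive cones in (co)homology, which carry information about the embedding. Carlsson and Filippenko~\cite{cf} recover the components of the uncovered region from the ring of locally constant functions on it. We use this ring too; our task is to obtain its multiplication from the sensor data. Bruck, Gao, and Jiang~\cite{bgj} remove the crossings from a unit disc graph, but they use measured angles. Crossings in planar Rips complexes were studied by Chambers et al.~\cite{cdeg}. We know of no earlier answer to the question above.

\paragraph{Contributions}
We answer the question of Adams and Carlsson affirmatively, and we go beyond it in three ways. Firstly, we give a polynomial-time algorithm, which computes the whole Reeb graph of the holes. Secondly, we allow discs of different and changing radii, and sensors that drop out of the network. Thirdly, for equal discs we determine exactly how much is lost when triple overlaps cannot be observed.

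\paragraph{A Definition for Evasion}
There are $n$ sensors. At time $t\in[0,1]$ sensor $v$ watches a closed disc $D_v(t)$, whose center and positive radius are continuous in $t$. Two sensors are \emph{neighbors} if their discs intersect. A known subset of the sensors forms the \emph{fence}. The fence discs never change, their union is connected, and the complement of this union has exactly two components. The bounded one is the \emph{domain}.

A sensor is \emph{active} at time $t$ if a chain of neighbors connects it to the fence. Let $X(t)$ be the union of the active discs. An \emph{evasion path} is a continuous map $p$ from $[0,1]$ to the domain with $p(t)\notin X(t)$ for all $t$. The question of~\cite{ac} concerns the special case in which all radii are equal and all sensors are always active. Sensors that are cut off from the fence cannot simply be counted as well, since then even the alpha complex and the cyclic orders are insufficient~\cite{ac}.

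The \emph{\v{C}ech complex} $K(t)$ has a vertex for every active disc, an edge for every two active discs with a common point, and a triangle for every three. We do not need larger simplices. As in~\cite{ac}, we assume that $K(t)$ changes finitely often. So $[0,1]$ splits into consecutive maximal intervals $J_1,\dots,J_\tau$, possibly single points, such that $K(t)$ is a fixed complex $K_i$ on $J_i$.

Our input consists of the complexes $K_1,\dots,K_\tau$ and, for each $i$, the counterclockwise cyclic order of the neighbors around every active sensor at one time in $J_i$. This may be any time at which the orders are defined. That is, no neighbor of a sensor has the same center as that sensor, and no two of its neighbors lie in the same direction from it.

\paragraph{Results and Organization}
In Section~\ref{sec:represent} we name the holes by winding numbers, define their Reeb graph, and relate it to evasion paths. In Section~\ref{sec:compute} we compute this graph from the input, and so decide the evasion problem in $\tau\cdot n^{O(1)}$ time (Theorem~\ref{thm:main}). In Section~\ref{sec:pairs} we treat sensors that report only pairwise overlaps (Theorem~\ref{thm:pairs}).

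\section{Representing the Hole Structure}
\label{sec:represent}

A \emph{snapshot} is a finite set $U$ of closed discs, with union $X$ and \v{C}ech complex $K$. Its \emph{holes} are the components of $\R^2\setminus X$, including the unbounded one. We draw each vertex of $K$ at the center of its disc, and use the same letter for both. Edges are drawn as segments and triangles as solid triangles. The union of all of these is the \emph{shadow} of $K$.

\begin{lemma}\label{lem:power}
(i) Every edge and every triangle of $K$ lies in the union of its own discs.

(ii) Let $P$ and $Q$ be sets of discs such that the convex hulls of their centers intersect. Then $\bigcap P\subseteq\bigcup Q$ or $\bigcap Q\subseteq\bigcup P$.
\end{lemma}

\begin{proof}
We use the power function, as is usual for unions of discs~\cite{edels}. For a disc with center $v$ and radius $r_v$, let $\pow_v(y)=\|y-v\|^2-r_v^2$. For a convex combination $x=\sum\lambda_v v$ and any point $y$ we have
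\begin{equation}\label{eq:power}
\textstyle\sum\lambda_v\pow_v(y)=\|y-x\|^2+\sum\lambda_v\pow_v(x).
\end{equation}
For (i), let $y$ be a common point of the discs. The left-hand side is at most zero, so $\pow_v(x)\le0$ for some $v$.

For (ii), write a common point of the two hulls as $\sum_P\lambda_v v=\sum_Q\mu_v v$. By~\eqref{eq:power}, the difference $\sum_P\lambda_v\pow_v(y)-\sum_Q\mu_v\pow_v(y)$ does not depend on $y$. By symmetry we may assume that it is nonnegative. For $y\in\bigcap P$ the first sum is at most zero. Hence so is the second, and $y$ lies in a disc of $Q$.
\end{proof}

\subsection{Naming the Holes}

All chains and homology groups have coefficients in the field $\F$ with three elements. We choose this field because it is the smallest that distinguishes a curve from its reverse. Give each edge of $K$ an arbitrary direction. A \emph{cycle} is a linear combination of closed walks, and $H_1(K)$ is the space of cycles modulo boundaries of triangles.

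For a cycle $z$ and a point $p$ that is not on an edge, let $w_z(p)\in\F$ be the winding number of $z$ around $p$. It is zero far away, and it increases by the coefficient $z(e)$ when $p$ crosses an edge $e$ from right to left. The \emph{signature} of $p$ is the linear map $z\mapsto w_z(p)$. By Lemma~\ref{lem:power}(i) the shadow lies in $X$, so all points of a hole have the same signature. The following fact is standard.

\begin{lemma}\label{lem:dual}
A snapshot has finitely many holes. The map $z\mapsto w_z$ induces an isomorphism from $H_1(K)$ to the space of functions from the holes to $\F$ that vanish on the unbounded hole.
\end{lemma}

\begin{proof}
The nerve theorem for closed convex sets~\cite{bkrr} gives an isomorphism $H_1(K)\to H_1(X)$. It sends an edge $uv$ to a path from $u$ to $v$ through a point of $D_u\cap D_v$. This path is homotopic to the segment $uv$ inside the star-shaped set $D_u\cup D_v$. Alexander duality~\cite{hatcher} identifies $H_1(X)$, by winding numbers, with the stated space of functions.
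\end{proof}

So different holes have different signatures, and there are exactly $1+\dim H_1(K)$ holes. The \emph{class} $\beta_h\in H_1(K)$ of a hole $h$ is the unique class whose winding function on the holes is the indicator of $h$ plus a constant. It follows that
\begin{equation}\label{eq:expand}
\textstyle z=\sum_h a_h\beta_h \text{ in } H_1(K)\quad\Longleftrightarrow\quad a_h-w_z(h)\text{ does not depend on } h.
\end{equation}
The signatures determine the classes. The classes are the names that our algorithm computes.

\begin{lemma}\label{lem:stable}
Let $U$ be a snapshot and $p\notin X$. Change the centers, the radii, and $p$ by a sufficiently small amount, and possibly delete some discs. Denote the results by $U'$, $X'$, $K'$, and $p'$. Then $K'\subseteq K$ and $p'\notin X'$, and the signature of $p'$ is the restriction of that of $p$ to the cycles of $K'$. If $K'=K$, then $U$ and $U'$ have the same set of hole signatures.
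\end{lemma}

\begin{proof}
By compactness, discs without a common point still have none after a small change. The point $p$ has positive distance from $X$, which contains all edges. Hence $p'$ is uncovered, and we can move every cycle of $K'$ from its old to its new position, while moving $p$ to $p'$, without the two meeting. So the winding numbers agree.

For the last claim, apply this to one point in each hole of $U$. Every hole signature of $U$ is then a hole signature of $U'$, and both snapshots have $1+\dim H_1(K)$ holes.
\end{proof}

\paragraph{General Position}
Enlarge all radii by a small $\eta>0$, and move each center by less than $\eta$ so that no three centers are collinear. Every new disc contains the old one. By Lemma~\ref{lem:stable} the complex and the hole signatures are therefore unchanged, and so are the cyclic orders if they were defined. Hence, in arguments about a single snapshot, we may assume that no three centers are collinear.

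\subsection{The Reeb Graph}

Fix a time $t$. At all times $t'$ close to $t$, neighbors are also neighbors at $t$. So every sensor that is active at $t'$ is active at $t$, and Lemma~\ref{lem:stable} applies to the active discs. It shows that $K(t')\subseteq K(t)$, and that the uncovered part of space-time is open. A hole is \emph{inner} if it lies in the domain, and \emph{outer} otherwise. We call a choice of one hole $h(t)$ for every time $t$ \emph{coherent} if, for all $t$ and all $t'$ sufficiently close to $t$, the signature of $h(t')$ is the restriction of that of $h(t)$.

\begin{lemma}\label{lem:coherent}
An evasion path exists if and only if there is a coherent choice of inner holes. This holds even if $K(t)$ changes infinitely often.
\end{lemma}

\begin{proof}
The holes visited by an evasion path are coherent by Lemma~\ref{lem:stable}.

Conversely, let $h(t)$ be coherent. A point of $h(t)$ lies in $h(t')$ for all $t'$ near $t$, because it stays uncovered and has the right signature. By compactness there are times $0=u_0<\dots<u_k=1$ and points $p_1,\dots,p_k$ such that $p_j\in h(t)$ for all $t\in[u_{j-1},u_j]$. For $j<k$, both $p_j$ and $p_{j+1}$ lie in the open connected set $h(u_j)$, so we can join them by an arc in this set. The arc is compact, so it stays uncovered for a short time after $u_j$. The intruder waits at $p_j$ until time $u_j$, and runs to $p_{j+1}$ during this short time.
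\end{proof}

By Lemma~\ref{lem:stable} the set of hole signatures is locally constant on each interval $J_i$, and hence constant. So we can speak of the holes of $K_i$. The common endpoint of two consecutive intervals belongs to one of them, and the complex $K'$ of that interval contains the complex $K$ of the other. Again by Lemma~\ref{lem:stable}, the signature of each hole $h'$ of $K'$ restricts to the signature of a hole $\pi(h')$ of $K$.

The \emph{Reeb graph} $\RR$ has $\tau$ levels. Level $i$ has a vertex for each hole of $K_i$, and between consecutive levels we join every $h'$ to $\pi(h')$. A path is \emph{full} if it visits the levels $1,\dots,\tau$ in this order.

Let $\varphi$ be a cycle that generates the first homology of the fence, which is one-dimensional by Lemma~\ref{lem:dual}. Then $w_\varphi$ is zero on outer holes, and it has one fixed value $\pm1$ on inner holes. So no edge of $\RR$ joins an inner hole to an outer hole.

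A coherent choice has a constant signature on each $J_i$, and at the endpoints of the intervals coherence is exactly adjacency in $\RR$. So coherent choices correspond to full paths, and we conclude:

\begin{theorem}\label{thm:reeb}
An evasion path exists if and only if $\RR$ has a full path of inner holes.
\end{theorem}

\section{Computing the Hole Structure}
\label{sec:compute}

We first compute the hole classes of one connected snapshot, given its complex and its cyclic orders. There are three steps. We discard sensors that are not needed to keep the holes apart. For the remaining sensors we show that the data do determine all crossings. We then use the crossings to multiply winding functions, which lets us isolate the holes. In Section~\ref{sec:link} we connect consecutive snapshots.

\subsection{Pruning the Sensors}

The \emph{link} of a sensor $v$ is the graph on its neighbors in which $u$ and $u'$ are adjacent if $vuu'$ is a triangle of $K$. As long as some sensor has a nonempty connected link, we delete it from the snapshot. We call the result \emph{pruned}.

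\begin{lemma}\label{lem:prune}
Let $U'$ be obtained by pruning a connected snapshot $U$. Then $U'$ is connected. If $H_1(K)=0$, then $U$ has one hole. Otherwise, the hole classes of $U$ are the nonzero images in $H_1(K)$ of the hole classes of $U'$, and each occurs once.
\end{lemma}

\begin{proof}
Suppose that we delete $v$. Wherever a walk passes through $u,v,u'$, we can follow a path from $u$ to $u'$ in the link instead. This changes the walk by boundaries of triangles. Hence $U'$ is connected, and every class in $H_1(K)$ contains a cycle of $U'$.

Each hole of $U$ lies in a hole of $U'$. If two holes of $U$ lay in the same hole of $U'$, no cycle of $U'$ could distinguish them. Then no cycle of $U$ could, which contradicts Lemma~\ref{lem:dual}. So a hole $g$ of $U'$ contains at most one hole of $U$. If it contains $h$, then the image of $\beta_g$ is $\beta_h$. If it contains none, the image is zero. Finally, all $\beta_h$ are nonzero when $U$ has at least two holes.
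\end{proof}

If only one sensor remains, we are done. In Sections~\ref{sec:cross} and~\ref{sec:holes} we therefore assume that the snapshot is pruned, connected, and in general position, and that it has at least two sensors. Then every link has at least two components.

\subsection{Finding the Crossings}
\label{sec:cross}

The \emph{wedge} of a triangle $abc$ at $a$ is the convex angular region between the rays from $a$ through $b$ and through $c$.

\begin{lemma}\label{lem:inside}
In a pruned snapshot, no disc is covered by the other discs. If a sensor $d$ lies inside a triangle $abc$ of $K$, then $D_a\cap D_b\cap D_c\subseteq D_d$.
\end{lemma}

\begin{proof}
If the other discs cover $D_v$, then the closed sets $D_v\cap D_u$ cover the connected set $D_v$. Their intersection graph is the link of $v$, which is therefore nonempty and connected. This is impossible after pruning. The second claim now follows from Lemma~\ref{lem:power}(ii) with $P=\{a,b,c\}$ and $Q=\{d\}$.
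\end{proof}

\paragraph{Orienting the Triangles}
Let $abc$ be a triangle of $K$. The sensors $b$ and $c$ lie in the same component of the link of $a$. Choose a neighbor $a'$ of $a$ in a different component. Choose $b'$ for $b$ and $c'$ for $c$ in the same way.

We let the three sensors vote on whether $(a,b,c)$ is counterclockwise. Sensor $a$ votes yes if it sees $b,c,a'$ in counterclockwise order. Sensor $b$ does the same with $c,a,b'$, and sensor $c$ with $a,b,c'$. Whatever the true orientation is, the vote of $a$ is correct if and only if $a'$ lies outside the wedge at $a$, and likewise for $b$ and $c$. The example in the introduction shows how a vote can be wrong.

\begin{lemma}\label{lem:vote}
At most one of the three votes is wrong.
\end{lemma}

\begin{proof}
Suppose that $a'$ lies in the wedge at $a$. We claim that $D_b\cap D_c\subseteq D_a$. By the choice of $a'$, the nonempty set $D_a\cap D_{a'}$ is disjoint from both $D_b$ and $D_c$. By Lemma~\ref{lem:inside}, it follows that $a'$ is not inside the triangle. So the segment $aa'$ crosses $bc$.

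We apply Lemma~\ref{lem:power}(ii) to these two segments. Since $D_a\cap D_{a'}$ is not contained in $D_b\cup D_c$, the convex set $L=D_b\cap D_c$ is contained in $D_a\cup D_{a'}$. The closed sets $L\cap D_a$ and $L\cap D_{a'}$ are disjoint, and the first is nonempty because $abc$ is a triangle of $K$. As $L$ is connected, the claim follows.

Now suppose that two votes are wrong, say those of $a$ and $b$. Then $D_b\cap D_c$ and $D_a\cap D_c$ both equal $D_a\cap D_b\cap D_c$. No disc contains another, by Lemma~\ref{lem:inside}, so this common set is a single point or a proper lens. If it is a point, then $D_a$ and $D_b$ are both tangent to $D_c$ at that point, and the three centers are collinear. If it is a proper lens, then the part of its boundary in the interior of $D_c$ is an arc of both $\partial D_a$ and $\partial D_b$, so $D_a=D_b$. Both cases are impossible.
\end{proof}

The majority vote thus gives the orientation of every triangle of $K$. From it we can tell which neighbors of a vertex lie in the wedge there: if $(a,b,c)$ is counterclockwise, they are the ones that come after $b$ and before $c$ in the cyclic order around $a$.

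\paragraph{Testing Two Edges}
In general position, only edges with four distinct endpoints can cross. For two such edges, we call an endpoint of one of them an \emph{apex} if it forms a triangle of $K$ with the other.

\begin{lemma}\label{lem:cross}
Any two crossing edges have an apex, in pruned and unpruned snapshots alike. In a pruned snapshot we can determine which pairs of edges cross, and in which direction.
\end{lemma}

\begin{proof}
Let $ab$ cross $cd$. By Lemma~\ref{lem:power}(ii) we may assume that $D_c\cap D_d\subseteq D_a\cup D_b$. Since $D_c\cap D_d$ is nonempty, $a$ or $b$ is an apex.

So we only have to test pairs $ab$, $cd$ with an apex, say $a$. These edges cross if and only if $b$ lies in the wedge of $acd$ at $a$, but not inside the triangle. We can test the first condition. Given that it holds, $b$ is inside the triangle if and only if $b$ is a neighbor of $c$ and lies in the wedge at $c$. Indeed, the triangle is the intersection of the two wedges, and a sensor inside it is a neighbor of $c$ by Lemma~\ref{lem:inside}. Finally, the orientation of $acd$ tells us on which side of $cd$ the point $a$ lies, which gives the direction of the crossing.
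\end{proof}

For crossing edges $e$ and $e'$, let $s(e,e')=1$ if $e$ passes from the right of $e'$ to its left, and let $s(e,e')=-1$ otherwise. Note that $s(e',e)=-s(e,e')$. We have not determined the order of the crossings along an edge, and we will not need it.

\subsection{Computing the Holes}
\label{sec:holes}

Let $W$ be the vector space of all functions $f=w_z+c$, where $z$ is a cycle and $c\in\F$. We call $z$ the cycle of $f$. These functions are defined at all points that are not on an edge.

\paragraph{Storing a Function}
A \emph{corner} is the sector between two cyclically consecutive edges at a vertex. Close to the vertex, $f$ is constant on each corner. From $z$ and the value of $f$ at one corner, we can compute its value at every corner. When we turn around a vertex, the value changes by $\pm z(e)$ at each edge $e$ that we pass, with the sign given by the direction of $e$. When we walk alongside an edge $e$ from its tail to its head, the value changes by $\sum s(e,e')z(e')$, summed over the edges $e'$ that cross $e$. Since the snapshot is connected, these moves reach all corners. We store $f$ as its cycle together with its corner values.

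The indicator function $1_\sigma$ of a triangle $\sigma$ of $K$ belongs to $W$, and we can compute it. Its cycle is the counterclockwise boundary of $\sigma$, and its value is $1$ at the corners in the wedges of $\sigma$. Let $N$ be the span of these indicators. By Lemma~\ref{lem:dual}, restricting functions to the holes identifies $W/N$ with the space of \emph{all} functions from the holes to $\F$.

We call a corner \emph{free} if every $1_\sigma$ vanishes on it. The points of a free corner that are close to its vertex lie outside the shadow. A free corner exists, namely the outward corner at a vertex of the convex hull of the centers. We find a free corner $\kappa$ by trying all corners.

\paragraph{Multiplying Two Functions}
The product of two functions in $W$ need not lie in $W$, because its jump across an edge can change at a crossing. The next lemma shows that we can repair this without changing anything outside the shadow.

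\begin{lemma}\label{lem:product}
In any snapshot in general position, for all $f,g\in W$ there is a function $u\in W$ that equals $fg$ at every point outside the shadow. In a pruned connected snapshot we can compute such a function from $f$ and $g$.
\end{lemma}

\begin{proof}
Let $y$ and $z$ be the cycles of $f$ and $g$. Consider a point of an edge $e$ that is not a vertex or a crossing. With subscripts for the values just to its left and right, the jump of $fg$ across $e$ is
\[
f_Lg_L-f_Rg_R=f_L\,z(e)+g_R\,y(e).
\]
Let $j(e)$ be the value of this expression near the tail of $e$. It is determined by corner values. When we move along $e$ past its crossing with $e'$, the value $f_L$ increases by $s(e,e')y(e')$, and $g_R$ increases by $s(e,e')z(e')$. So the jump increases by
\[
\mu(e,e')=s(e,e')\bigl(y(e')z(e)+z(e')y(e)\bigr),
\]
and $\mu(e',e)=-\mu(e,e')$.

Subdivide the edges at the crossings, and let $\zeta$ be the chain that gives each piece the jump of $fg$ across it. A crossing of $e$ and $e'$ at a point $x$ contributes $\mu(e,e')$ to the part of $e$ from $x$ to its head. It contributes $-\mu(e,e')$ to the part of $e'$ from $x$ to its head. Let $\gamma(e,e')$ be the path from $\head(e')$ via $x$ to $\head(e)$. Then
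\begin{equation}\label{eq:product}
\zeta=\sum_e j(e)\,e+\sum_{\{e,e'\}}\mu(e,e')\,\gamma(e,e'),
\end{equation}
where the second sum has one term for each crossing pair. This expression does not involve the order of the crossings. The jumps around any point sum to zero, so $\zeta$ is a cycle. Since $fg$ and $w_\zeta$ have the same jumps, $fg-w_\zeta$ is constant.

By Lemma~\ref{lem:cross} each crossing pair has an apex. Let $Y$ be the union of the triangle that the apex forms with one edge and of the other edge, which ends at the apex. The set $Y$ lies in the shadow, contains $e$ and $e'$, and is star-shaped around the apex. In~\eqref{eq:product}, replace $\gamma(e,e')$ by a walk with the same endpoints that uses only $e$, $e'$, and sides of this triangle. This changes $\zeta$ by a multiple of a closed curve in $Y$, which has winding number zero around every point outside $Y$.

After all replacements we have a cycle $\zeta'$ that consists of whole edges of $K$, and $fg-w_{\zeta'}$ is constant outside the shadow. Let $u$ be $w_{\zeta'}$ plus this constant. In a pruned connected snapshot we can compute $\zeta'$ by Lemma~\ref{lem:cross}. We also know the value $u(\kappa)=f(\kappa)g(\kappa)$ at the free corner, and this determines all corner values of $u$.
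\end{proof}

\paragraph{Separating the Holes}
The holes lie outside the shadow, so we can now multiply functions on the holes. We maintain a partition of the holes. Each block is stored as a function in $W$ that restricts to the indicator of the block. Initially there is one block, stored as the constant $1$.

We go through a basis of $W$. For a basis function $f$ and $c\in\F$, the function $1-(f-c)^2$ is the indicator of the holes on which $f=c$. We replace every block by its products with these three indicators. We discard the products that lie in $N$, as they represent empty blocks. Any two holes are distinguished by some basis function, so in the end every block is a single hole $h$. The cycle of its function represents $\beta_h$.

\paragraph{Analysis}
There are $O(n^2)$ edges, $O(n^3)$ triangles, and $O(n^4)$ crossing pairs. Both $\dim W$ and the number of holes are $O(n^2)$. We therefore compute $O(n^4)$ products. Each takes $O(n^4)$ time, as does a test for membership in $N$ once we have an echelon basis of $N$. The other steps take less time. We have made no attempt to optimize this bound. Together with Lemma~\ref{lem:prune} we obtain:

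\begin{theorem}\label{thm:static}
Given the \v{C}ech complex and the cyclic orders of a connected snapshot of $n$ discs with arbitrary radii, we can compute the classes of all its holes in $O(n^8)$ time.
\end{theorem}

\subsection{Computing the Reeb Graph}
\label{sec:link}

The active sensors always form a connected snapshot, so Theorem~\ref{thm:static} gives the vertices of $\RR$ on every level. By~\eqref{eq:expand}, solving a linear system gives the winding function of any cycle on these holes, up to an additive constant. The unknown constant does no harm. Over $\F$, a function that takes exactly two values can be written as a constant plus the indicator of a set in only one way.

\paragraph{Finding the Two Sides}
We compute the fence cycle $\varphi$ once. If $\varphi=0$ in $H_1(K_i)$ for some $i$, then $K_i$ has no inner hole, and we report that there is no evasion path. Otherwise every level has both inner and outer holes, and we find the unique set $S_i$ of holes whose indicator is $w_\varphi$ up to a constant. If $w_\varphi=1$ on the domain, then $S_i$ is the set of inner holes for every $i$. If $w_\varphi=-1$ on the domain, then $S_i$ is the set of outer holes for every $i$. So we can divide the vertices of $\RR$ into its two sides, although we may not know which side is the inner one.

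\paragraph{Finding the Edges}
Let $K\subseteq K'$ be the complexes of two consecutive levels, and let $h$ be a hole of $K$. A cycle in the class $\beta_h$ is also a cycle of $K'$. By the definition of $\pi$, its winding function on the holes of $K'$ is the indicator of $\pi^{-1}(h)$ plus a constant. The set $\pi^{-1}(h)$ lies on one side, so it does not contain all holes of $K'$. Hence it is empty if this function is constant, and otherwise we can read it off. This gives all edges of $\RR$.

\paragraph{Deciding Evasion}
The unbounded holes always form a full path on the outer side. By Theorem~\ref{thm:reeb}, an evasion path therefore exists if and only if \emph{both} sides contain a full path. We test this in one pass over the levels.

\begin{theorem}\label{thm:main}
For $n$ moving discs with arbitrary, continuously changing radii, the \v{C}ech complexes of the active sensors and the cyclic orders of their neighbors determine whether an evasion path exists. We can decide this in $O(\tau n^8)$ time. Unless the domain is completely covered at some moment, we obtain the Reeb graph of the holes within the same time.
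\end{theorem}

In particular, the answer to the question of Adams and Carlsson is yes.

\section{Pairwise Overlaps Only}
\label{sec:pairs}

A sensor may be able to detect its neighbors without being able to detect a triple overlap. This is the setting of de Silva and Ghrist~\cite{dsg}, who work with the \emph{Rips complex}, in which any three mutual neighbors form a triangle. In this section all discs have the same fixed radius $r$. The input consists only of the neighbor graphs of the active sensors and the cyclic orders, and $J_1,\dots,J_\tau$ are the intervals on which this graph is constant.

For $\rho\ge1$, a \emph{$\rho$-evasion path} is a continuous path in the domain that always stays at distance more than $\rho r$ from the center of every active sensor. The domain and the active sensors are still those defined by radius $r$. We need two lemmas.

\begin{lemma}\label{lem:rips}
Lemmas~\ref{lem:dual} and~\ref{lem:stable} and Theorem~\ref{thm:static} remain true for equal discs if we replace the \v{C}ech complex by the Rips complex, and the union of the discs by the shadow of the Rips complex.
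\end{lemma}

\begin{proof}
Chambers et al.~\cite{cdeg} proved that the projection of the Rips complex of a finite planar point set onto its shadow induces isomorphisms on components and on fundamental groups. With Alexander duality, this gives Lemma~\ref{lem:dual}. The proof of Lemma~\ref{lem:stable} carries over, since the new shadow lies in a small neighborhood of the old one. The reduction to general position keeps the radii equal.

The proofs of Lemmas~\ref{lem:prune}, \ref{lem:cross}, and~\ref{lem:product} use only three further geometric facts. First, crossing edges have an apex. This still holds, because every \v{C}ech triangle is a Rips triangle. Second, a sensor inside a triangle is a neighbor of its vertices. This holds because the triangle has diameter at most $2r$.

The third fact is Lemma~\ref{lem:vote}. In the Rips complex, $a'$ is a neighbor of neither $b$ nor $c$. So $a'b$ is strictly the longest side of the triangle $aa'b$, and the angle of that triangle at $a$ exceeds $60^\circ$. The same holds for $aa'c$. If $a'$ lies in the wedge at $a$, then the angle of $abc$ at $a$ exceeds $120^\circ$. This can happen at only one vertex.
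\end{proof}

\begin{lemma}\label{lem:outside}
Every point $q$ outside the shadow of the \v{C}ech complex of a snapshot has the same signature as some hole of the union of the discs.
\end{lemma}

\begin{proof}
A small perturbation keeps $q$ outside the shadow and preserves its signature, so we may assume general position. Evaluation at $q$ vanishes on $N$. It therefore defines a linear map $\chi$ from the functions on the holes to $\F$. We have $\chi(1)=1$, and $\chi$ is multiplicative by Lemma~\ref{lem:product}. The indicators of the holes sum to $1$, and the product of any two of them is zero. So $\chi$ sends one of them to $1$ and the others to $0$. This means that $\chi$ is evaluation at a hole.
\end{proof}

\begin{theorem}\label{thm:pairs}
For discs of equal radius, given only the neighbor graphs and the cyclic orders, we can in $O(\tau n^8)$ time correctly report one of the following: (a) an evasion path exists, or (b) no $(2/\sqrt3)$-evasion path exists. No algorithm achieves this with a smaller constant.
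\end{theorem}

\begin{proof}
By Jung's theorem, a triangle with sides at most $2r$ lies in a disc of radius $2r/\sqrt3$. By Lemma~\ref{lem:power}(i), the discs of radius $2r/\sqrt3$ around the sensors therefore cover the Rips shadow. So a $(2/\sqrt3)$-evasion path avoids this shadow.

The first homology of the Rips complex of the fence is a quotient of that of its \v{C}ech complex, so it has dimension at most one. If it is zero, then all winding numbers of fence cycles vanish outside the Rips shadow. The domain then lies in this shadow, and we report (b). Otherwise, let $\varphi$ be a generating cycle. It also generates the \v{C}ech homology of the fence, so $w_\varphi\neq0$ on the domain.

Call a hole of the Rips shadow inner if $w_\varphi\ne0$ on it. By Lemma~\ref{lem:rips}, we can define the Reeb graph of these holes as in Section~\ref{sec:represent} and run the algorithm of Section~\ref{sec:link} on it. We report (a) if there is a full path of inner holes, and (b) otherwise.

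The holes visited by a $(2/\sqrt3)$-evasion path are inner and coherent, so they form a full path. Hence answer (b) is correct. Conversely, a full path of inner holes gives a coherent choice of signatures of points outside the Rips shadow. The two complexes have the same edges, and the \v{C}ech shadow lies in the Rips shadow. By Lemma~\ref{lem:outside}, these signatures therefore belong to holes of $X(t)$. Those holes are inner because $w_\varphi\ne0$ on them. Lemma~\ref{lem:coherent} now gives an evasion path, so answer (a) is correct.

For the lower bound, let the fence consist of three sensors at the vertices of an equilateral triangle with side $2r$. Place a fourth, stationary sensor in the interior of this triangle. The graph and the cyclic orders do not depend on where we place it. If we place it at the center, it covers the domain, and (a) is false. Given $1\le\rho<2/\sqrt3$, we can instead place it so close to a vertex that the center has distance more than $\rho r$ from all four sensors. Then a $\rho$-evasion path exists. So with $\rho$ in place of $2/\sqrt3$, neither answer is correct for both networks.
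\end{proof}

\section{Concluding Remarks}

We showed that overlaps and cyclic orders determine how the holes of a connected planar network evolve, even though they determine neither its alpha complex nor its crossings. After pruning, a majority vote orients every triangle. The crossings that follow from these orientations are enough to multiply winding functions, and hence to identify the holes.

Our algorithm treats every snapshot from scratch, and we have not implemented it. It would be useful to update the hole classes locally at each event, as is done for the components in~\cite{bbkss}, and to do so in a distributed way. In three and more dimensions Lemma~\ref{lem:power} still holds, but the product formula~\eqref{eq:product} is specific to the plane. We leave open which local direction data determine the evolution of the voids in that setting.

\end{document}
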